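# Computing the Coverability Set of Wait-Only Non-Blocking Broadcast Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of arbitrarily many identical finite-state processes that communicate by broadcast and by non-blocking rendez-vous. The *coverability set* of such a network is the downward closure of its reachable configurations. It answers all coverability questions at once, but it is not computable in general. We prove that it is computable for *Wait-Only* protocols, in which no state can both send and receive. The numbers in its canonical description are at most doubly exponential, and the description can be listed in exponential space. For some protocols, both the numbers and the size of the description are doubly exponential. Deciding whether a given state can hold unboundedly many processes is P-complete, and a bounded state holds at most exponentially many. This settles a question left open by Guillou, Sangnier and Sznajder. Allowing a single state to both send and receive makes boundedness undecidable.

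## 1. Introduction

A parameterized system consists of an unknown number of processes running the same program. Its verification is undecidable in general [1], and what can be decided depends on how the processes communicate. With pairwise rendez-vous, safety can be checked in polynomial time [7]. With broadcast [4], the coverability problem, which asks whether a given pattern can occur in some execution, is decidable [5] but Ackermann-hard [16]. A third primitive is the non-blocking rendez-vous, where a message goes to one receiver if there is one and is lost otherwise. Broadcast and non-blocking rendez-vous together model the `notifyAll` and `notify` operations of Java [2].

A coverability algorithm tests one pattern at a time. It does not tell us whether the number of threads asleep at some point of a program has a limit, or whether two programs exclude the same patterns. Such questions are answered by the set of *all* coverable configurations. For Petri nets, this set is computed by the Karp–Miller tree [12]. Emerson and Namjoshi proposed a similar construction for broadcast protocols [4], and Esparza, Finkel and Mayr showed that it need not terminate [5]. No other algorithm can succeed, because boundedness of a place is undecidable for nets with transfers or resets [3].

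Guillou, Sangnier and Sznajder introduced *Wait-Only* protocols [8, 9], in which a process that waits for a message cannot send one. They proved that covering a state is then P-complete and that covering a configuration is PSpace-complete. For protocols without broadcast, they also computed the coverability set. With broadcast they left the problem open, noting that no bound was known on the number of processes that a waiting state can hold [9, Section 6 of the extended version]. Without such a bound, one can test whether $1, 2, 3, \dots$ processes fit in a state, but the search never stops if the state is unbounded. Their later work [10] concerns synchronization and repeated coverability.

**Our contributions.** We solve this problem for all Wait-Only protocols. Let $n$ be the number of states.

1. The coverability set is computable, in exponential space. The numbers in its canonical description are at most $2^{2^{O(n^4)}}$. Both these numbers and the size of the description can reach $2^{2^{\Omega(n)}}$. This requires both primitives, since with broadcast alone the numbers are at most $2^{n^2}$.
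2. Coverability remains PSpace-complete when the target may ask for unboundedly many processes on some states.
3. Boundedness of a state is P-complete. A bounded state holds at most $(n2^n)^n$ processes, and the exact maximum is computable in polynomial space.
4. A coverable configuration of size $K$ can be covered with $2^{O(n^2)}K^2$ processes, and the exponent of $K$ is optimal. The bound given in [9] is exponential in $K$.
5. If one state is allowed to both send and receive, boundedness is undecidable.

The proofs start from the observation that, as far as coverability is concerned, waiting processes behave like independent tokens that read a common word. A rendez-vous appears to make them compete for a message, but it can be replaced by the splitting of one token into two. The result is a lossy, commutative ET0L system [15].

Once this translation is established, computability alone could also be deduced from Zetzsche's theorem on downward closures of indexed languages [18]. Mandel, Mascle and Zetzsche recently obtained triply exponential automata for these closures, using finite semigroups [14]. We give a direct pumping argument that yields our doubly exponential bound. It uses Jecker's Ramsey theorem for Boolean matrices [11]. Our criterion for boundedness adapts the one of Weber and Seidl for finite ambiguity [17]. From [9] we use the copypaste property and the idea of tracking only the processes that end up in the target.

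**Organisation of the paper.** Section 2 defines the model and the problems, and Section 3 gives the translation into token systems. Section 4 contains the pumping argument, from which Section 5 computes the coverability set. Section 6 treats boundedness, Section 7 the number of processes needed, and Section 8 undecidability beyond Wait-Only protocols.

## 2. Model and verification problems

Multisets over a finite set $E$ are elements of $\mathbb N^E$, added and ordered pointwise. We write $|M|$ for the size of $M$ and $0$ for the empty multiset. An element of $E$ is identified with the corresponding multiset of size one.

### 2.1. Networks of processes

**Definition 2.1.** A *protocol* is a tuple $P=(Q,\Sigma,q_{in},T)$, where $Q$ is a finite set of states, $\Sigma$ a finite set of messages and $q_{in}\in Q$ the initial state. The transitions in $T$ are *broadcasts* $(q,!!m,q')$, *rendez-vous* $(q,!m,q')$ and *receptions* $(q,?m,q')$, with $m\in\Sigma$.

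Let $R(p)$ be the set of messages that have a reception leaving $p$. A state $p$ is a *waiting state* if $R(p)\ne\emptyset$, and an *action state* otherwise. The set of waiting states is $Q_W$. A waiting state is *mixed* if a broadcast or a rendez-vous leaves it. A protocol is *Wait-Only* if it has no mixed state, and it is a *broadcast protocol* if it has no rendez-vous.

We write $n=|Q|$ and assume $n\ge2$. In a Wait-Only protocol we assume that $q_{in}$ is an action state, as otherwise nothing can move.

A *configuration* is a multiset over $Q$. In a step, one process takes a broadcast or a rendez-vous, with the following effect on the others.

- For $!!m$, every other process that is able to receive $m$ takes a reception of $m$.
- For $!m$, if some other process is able to receive $m$, exactly one such process takes a reception of $m$. Otherwise only the sender moves.

All choices are nondeterministic. An *execution* is a finite sequence of steps starting from $N\cdot q_{in}$, for some $N\ge1$. A configuration $C$ is *coverable* if some execution reaches a configuration $C'\ge C$.

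### 2.2. Verification problems

An *$\omega$-configuration* is a map $\Gamma:Q\to\mathbb N\cup\{\omega\}$, where $\omega$ is larger than every integer. It is coverable if every configuration $C\le\Gamma$ is coverable. There are finitely many maximal coverable $\omega$-configurations, and every coverable $\omega$-configuration lies below one of them; see [6].

**Definition 2.2.** The *clover* of $P$ is the set of its maximal coverable $\omega$-configurations. The *threshold* of $P$ is the largest finite entry occurring in its clover, or $0$ if there is none.

Computing the coverability set means listing the clover. We also consider two decision problems.

> **$\omega$-ConfCover.** *Input:* a protocol and an $\omega$-configuration $\Gamma$, with finite entries in binary. *Question:* is $\Gamma$ coverable?

> **Bounded.** *Input:* a protocol and a state $q$. *Question:* is there a bound on $C(q)$ over all coverable $C$?

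**Example 2.3.** Take action states $q_{in},\bot$ and waiting states $p_1,\dots,p_k$, with transitions
$$(q_{in},!!a_j,p_j),\qquad (p_j,?a_j,\bot),\qquad (p_i,?a_j,p_j)\ \text{ for } i<j.$$
After a broadcast of $a_j$, the state $p_j$ holds the sender and the processes that were on $p_1,\dots,p_{j-1}$. By induction on $j$, it never holds more than $2^{j-1}$ processes. Define the words
$$Z_1=a_1,\qquad Z_{j+1}=Z_j\,a_{j+1}\,Z_j .$$
Broadcasting $Z_k$ attains all these bounds at once. The threshold is therefore $2^{k-1}=2^{n-3}$.

**Results.** Table 1 summarizes our results. For comparison, Wait-Only protocols without broadcast have threshold at most $1$ [8, 9].

| Protocols | Worst-case threshold | Listing the clover | $\omega$-ConfCover | Bounded |
|---|---|---|---|---|
| One mixed state | no computable bound | impossible | undecidable | undecidable |
| Wait-Only | from $2^{2^{\Omega(n)}}$ to $2^{2^{O(n^4)}}$ | exponential space | PSpace-complete | P-complete |
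| Wait-Only broadcast | from $2^{n-3}$ to $2^{n^2}$ | polynomial space | PSpace-complete | P-complete |

*Table 1. Coverability sets of protocols.*

## 3. Preliminary properties

Until Section 8, all protocols are Wait-Only. Let $A$ be the set of coverable action states of $P$. The following statement combines the copypaste property with the algorithm for state coverability and its bound on the number of processes.

**Lemma 3.1 ([9]).** *The set $A$ is computable in polynomial time. For every $N\ge1$, some execution with at most $N n2^n$ processes puts at least $N$ processes on all states of $A$ simultaneously.*

### 3.1. Token systems

**Definition 3.2.** A *token system* has a finite set $S$ of states, a distinguished state $\star\in S$, and a finite set of *tables*. A table is a set of rules $p\to D$, with $p\in S$, $D\in\mathbb N^S$ and $|D|\le2$.

Let $w=a_1\cdots a_\ell$ be a word of tables. A *derivation* over $w$ is a finite forest labelled by $S$, with levels $0,\dots,\ell$, whose roots are on level $0$. For $1\le i\le\ell$, each node on level $i-1$ has one or two children. If its label is $p$, the labels of its children form a multiset below $D$, for some rule $p\to D$ of $a_i$.

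We write $M\Rightarrow_w M'$ if some derivation over $w$ has a multiset below $M$ on level $0$ and the multiset $M'$ on level $\ell$. Informally, all tokens read the same table, each one applies a rule of its choice, and tokens may be lost. A derivation records only the tokens with a surviving descendant.

The *leaves* are thus the nodes on level $\ell$, and no level has more nodes than this one. A *branch* is a path from a root to a leaf. A *fork* is a node with two children, and a fork on level $i-1$ has *position* $i$. Let
$$\rho(w)=\{(p,r)\in S^2\mid p\Rightarrow_w r\}.$$
The following facts are immediate from the definitions.

- **(F1)** The relation $M\Rightarrow_w M'$ is preserved by increasing $M$ and by decreasing $M'$. Moreover, $\Rightarrow_{uv}$ is the composition of $\Rightarrow_u$ and $\Rightarrow_v$.
- **(F2)** We have $M_1+M_2\Rightarrow_w M'$ if and only if $M'=M'_1+M'_2$ with $M_1\Rightarrow_w M'_1$ and $M_2\Rightarrow_w M'_2$.
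- **(F3)** We have $\rho(uv)=\rho(u)\rho(v)$, where the product is composition of relations.

### 3.2. From protocols to token systems

Let $S=Q_W\cup\{\star\}$, so that $|S|\le n$. For $q\in Q$, let $\langle q\rangle$ be $q$ if $q$ is waiting, and $0$ otherwise. A broadcast or rendez-vous is *usable* if it leaves a state of $A$. The token system of $P$ has the following tables.

- Each usable broadcast $t=(q,!!m,q')$ gives a table $t$. Its rules are $\star\to\star+\langle q'\rangle$, the rule $p\to\langle p'\rangle$ for each $(p,?m,p')\in T$, and $p\to p$ for each $p\in Q_W$ with $m\notin R(p)$.
- Each usable rendez-vous $t=(q,!m,q')$ gives a table $t$. Its rules are $\star\to\star+\langle q'\rangle$, and $p\to p$ for each $p\in Q_W$ with $m\notin R(p)$.
- One further table, $\mathsf{rdv}$, contains $p\to p$ for all $p\in S$. It also contains $p\to\langle p'\rangle+\langle q'\rangle$ for each usable $(q,!m,q')$ and each $(p,?m,p')\in T$.

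Tables of the second kind stand for a rendez-vous that nobody receives. They do not test that no receiver exists: they discard all potential receivers. The table $\mathsf{rdv}$ treats the sender of a received message as an offspring of its receiver.

The token system is computable in polynomial time. We write $C_W$ for the restriction of $C$ to $Q_W$.

**Proposition 3.3.** *A configuration $C$ is coverable if and only if all action states in $C$ belong to $A$ and $\star\Rightarrow_w C_W$ for some $w$. In that case, if $1\le|C|\le K$, then $(|w|+1)Kn2^n$ processes suffice to cover $C$.*

*Proof.* Consider a step from $C'$ to $C''$ in an execution. The sender is in a coverable action state, so its transition $t$ is usable. If $t$ is a broadcast, or a rendez-vous that nobody receives, then $\star+C'_W\Rightarrow_t\star+C''_W$. If $t$ is a received rendez-vous, the same holds with the table $\mathsf{rdv}$. Initially no process is waiting, so induction and (F1) give the direct implication.

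Conversely, fix a derivation of $C_W$ from $\star$ over $w$. Each level has at most $K$ nodes, at most one of them labelled $\star$. By Lemma 3.1, we first put $(|w|+1)K$ processes on every state of $A$. These *reserve* processes cannot receive, so they stay in place until we use them. We then go through the levels, attaching to each node labelled by a waiting state a distinct process in that state.

- *Table of a broadcast $t$.* A reserve process takes $t$. Each attached process takes the reception leading to the label of its node's child, or stays if it cannot receive the message. The sender is attached to the waiting child of $\star$, if there is one.
- *Table of a rendez-vous $t=(q,!m,q')$.* A reserve process takes $t$. Every node of the current level has a child, so no attached process can receive $m$. All attached processes therefore stay, whether or not another process receives $m$. The sender is attached as before.
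- *Table $\mathsf{rdv}$.* We treat the nodes one at a time. For a node using $p\to\langle p'\rangle+\langle q'\rangle$, a reserve process takes $(q,!m,q')$, and we choose the attached process as the receiver. Only these two processes move, and they provide the children of the node.

Each table uses at most $K$ reserve processes. At the end, at least $K$ remain on each state of $A$, and the attached processes cover $C_W$. ∎

Hence an $\omega$-configuration is coverable exactly when it is zero on the action states outside $A$ and its restriction to $Q_W$ is coverable. In particular, the entries of the clover on action states are $0$ or $\omega$.

## 4. $\omega$-ConfCover for Wait-Only protocols is PSpace-complete

In this section $\Gamma$ is an $\omega$-configuration over $Q_W$. Let $I$ be the set of states on which it equals $\omega$, and let $C$ be obtained from $\Gamma$ by replacing $\omega$ with $0$.

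### 4.1. Main ideas

To put more tokens on a state, we want to repeat a factor of the word along which some token returns to its state and leaves an offspring. The difficulty is that all other tokens read the repeated factor too. They must survive it and still produce everything they produced before. Their number is not bounded in terms of $n$, so we cannot wait for the whole configuration to repeat.

We look instead for a factor in which every branch has some opportunity to pause. Different branches may pause at different moments.

**Definition 4.1.** A word $z$ is *stable* if $z=u_1\cdots u_n$, where $\rho(u_1)=\dots=\rho(u_n)=e$ and $ee=e$.

For such a word, $\rho(z^j)=e$ for all $j\ge1$.

**Definition 4.2.** A *certificate* for $\Gamma$ is an enumeration $q_1,\dots,q_k$ of $I$ together with a sequence
$$\star\Rightarrow_{v_0}M_1\Rightarrow_{z_1}M'_1\Rightarrow_{v_1}M_2\ \cdots\ M_k\Rightarrow_{z_k}M'_k\Rightarrow_{v_k}C$$
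such that each $z_i$ is stable, and there are states $s_i,r_i$ with
$$M_i(s_i)\ge1,\qquad s_i\Rightarrow_{z_i}s_i+r_i,\qquad (r_i,q_i)\in\rho(z_iv_i\cdots z_kv_k).$$
If $I$ is empty, a certificate is just a derivation of $C$ from $\star$.

### 4.2. Soundness

**Lemma 4.3.** *Let $z$ be stable, let $M\Rightarrow_z M'$ and let $j\ge0$.*

1. *We have $M\Rightarrow_{z^{j+1}}M'$.*
2. *If $M(s)\ge1$, $s\Rightarrow_z s+r$ and $(r,r')\in\rho(z)$, then $M\Rightarrow_{z^{j+1}}M'+j\cdot r'$.*

*Proof.* (1) Assume $j\ge1$. Write $z=u_1\cdots u_n$ and $e$ as in Definition 4.1, and fix a derivation of $M'$ from $M$ over $z$. For $0\le i\le n$, call the level reached after $u_1\cdots u_i$ *boundary $i$*. A node on a boundary is *looping* if its label $p$ satisfies $(p,p)\in e$.

A branch meets $n+1$ boundaries, so it has the same label on two of them. Since $e$ is idempotent, these two nodes are looping. Cut every branch at its first looping node. This is consistent between branches, because being the first looping node depends only on the path from the root.

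We now build a derivation over $z^{j+1}$. The part above the cut is played in the first copy of $z$. Consider a cut node with label $p$ on boundary $i$. The word between boundary $i$ of the first copy and boundary $i$ of the last copy is a non-empty product of factors $u_h$, so its relation is $e$. We can thus insert a path from $p$ to $p$ over this word, and then play the subtree of the cut node in the last copy. The leaves are unchanged.

(2) By (F2), we can write $M'=D+D'$ with $s\Rightarrow_z D$ and $M-s\Rightarrow_z D'$. By (1), $M-s\Rightarrow_{z^{j+1}}D'$. It remains to show $s\Rightarrow_{z^{j+1}}D+j\cdot r'$, which we do by induction on $j$. The case $j=0$ holds. For the step from $j$ to $j+1$, start with $s\Rightarrow_z s+r$. Then apply the induction hypothesis to $s$, and use $r\Rightarrow_{z^{j+1}}r'$. ∎

**Lemma 4.4.** *If $\Gamma$ has a certificate, then $\Gamma$ is coverable.*

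*Proof.* By (F3), choose $r'_i$ with $(r_i,r'_i)\in\rho(z_i)$ and $(r'_i,q_i)\in\rho(v_iz_{i+1}\cdots z_kv_k)$. Fix $j\ge0$ and replace every $z_i$ by $z_i^{j+1}$.

By Lemma 4.3, we can still follow the certificate, and the $i$-th repeated factor produces $j$ additional tokens on $r'_i$. The replacement does not change the relation of the rest of the word. By (F2), these tokens can therefore all be led to $q_i$ without affecting the others. We have derived $C+j\cdot(q_1+\dots+q_k)$ for every $j$, and Proposition 3.3 concludes. ∎

### 4.3. Completeness

We use the following result, which combines the two main theorems of [11].

**Theorem 4.5 (Jecker).** *For $d,k\ge1$, every sequence of $(k\,2^{4d^2})^{(d^2+d+2)/2}$ binary relations on a set of size $d$ contains $k$ consecutive non-empty factors whose products are the same idempotent relation.*

Set
$$\Lambda=(n\,2^{4n^2})^{(n^2+n+2)/2},\qquad H=n(\Lambda+1),\qquad B=2^{nH}.$$
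Then $B=2^{2^{O(n^4)}}$.

**Lemma 4.6.** *Let $D$ be obtained from $\Gamma$ by replacing $\omega$ with $B$. If $D$ is coverable, then $\Gamma$ has a certificate.*

*Proof.* By Proposition 3.3, there is a derivation of $D$ from $\star$ over some word $w$.

*Choosing branches.* A *$q$-fork* is a fork each of whose children is an ancestor of, or is itself, a leaf labelled $q$. If every branch has fewer than $nH$ $q$-forks, then there are at most $2^{nH-1}$ leaves labelled $q$. So for each $q\in I$ we can fix a branch $\beta_q$ with at least $nH$ $q$-forks.

*Choosing intervals.* Scan the positions of $w$ from left to right. As soon as the current interval contains the positions of $H$ $q$-forks of $\beta_q$, for some $q\in I$ not yet served, give it to one such $q$ and start a new interval. A branch has at most one fork per position. Hence, for each $q$ not yet served, an interval uses up at most $H$ of the $q$-forks of $\beta_q$. Since $|I|\le n$, every $q\in I$ receives an interval, and these intervals are disjoint.

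*Finding a stable word.* Fix $q\in I$. Among the $H$ $q$-forks of $\beta_q$ in its interval, $\Lambda+1$ have the same label $s$. They delimit $\Lambda$ consecutive factors of $w$, each starting at the position of one fork and stopping just before that of the next.

Apply Theorem 4.5 to the relations of these factors. We obtain $n$ consecutive groups $u_1,\dots,u_n$ of factors with the same idempotent relation $e$. The word $z=u_1\cdots u_n$ is stable and lies in the interval of $q$. Let $v$ be the suffix of $w$ after $z$.

The branch $\beta_q$ has label $s$ at both ends of $u_1$, so $(s,s)\in e$. It has a $q$-fork at the beginning of $u_1$. The child outside $\beta_q$ leads to a leaf labelled $q$. Let $r_0$ be the label on the path to this leaf at the end of $u_1$. Then $s\Rightarrow_{u_1}s+r_0$, and
$$(r_0,q)\in\rho(u_2\cdots u_nv)=e\,\rho(v)=e\,\rho(zv).$$
Choose $r$ with $(r_0,r)\in e$ and $(r,q)\in\rho(zv)$. Since $\rho(u_2\cdots u_n)=e$, we get $s\Rightarrow_z s+r$.

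Finally, list the words $z$ found for the states of $I$ in their order of occurrence in $w$. Take for $M_i$ and $M'_i$ the levels just before and just after the $i$-th one. As $D\ge C$, this is a certificate. ∎

**Corollary 4.7.** *The following are equivalent: $\Gamma$ is coverable; $\Gamma$ with $\omega$ replaced by $B$ is coverable; $\Gamma$ has a certificate.*

### 4.4. Complexity

The number $B$ is too large to be written in polynomial space, so the algorithm searches for a certificate.

**Theorem 4.8.** *$\omega$-ConfCover is PSpace-complete for Wait-Only protocols, and for Wait-Only broadcast protocols.*

*Proof.* Hardness holds already for broadcast protocols and targets without $\omega$ [9].

For membership, guess a certificate from right to left, one table at a time. Store the relation $\rho$ of the suffix guessed so far, and a multiset $M$ in binary, initially $C$. To cross a table, guess how many times each of its rules is used, with at most $|M|$ uses in total. Check that the right-hand sides cover $M$, and replace $M$ by the sum of the left-hand sides.

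On entering a factor $z_i$, guess $q_i$, $s_i$, $r_i$ and an idempotent relation $e$. While crossing $z_i$, check that it splits into $n$ factors with relation $e$. Also check $s_i\Rightarrow_{z_i}s_i+r_i$, using a second multiset of size at most two. On leaving $z_i$, check that $(r_i,q_i)$ belongs to the stored relation, and add $s_i$ to $M$ if it is absent. Accept when each state of $I$ has been treated once and $M\le\star$.

An accepting computation describes a certificate. Conversely, given a certificate, the algorithm can keep $M$ below the corresponding multiset of the certificate by retaining only the rule applications that contribute to $M$. Since $|M|\le|C|+n$ throughout, polynomial space suffices, and Savitch's theorem concludes. ∎

## 5. The coverability set of a Wait-Only protocol is computable

### 5.1. Upper bound

For broadcast protocols, a simpler argument gives a better bound than $B$.

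**Lemma 5.1.** *Let $P$ be a Wait-Only broadcast protocol and $D$ a coverable configuration over $Q_W$. If $D(q)>2^{n^2}$, then $D+q$ is coverable.*

*Proof.* Take a derivation of $D$ over $w=a_1\cdots a_\ell$. Only $\star$ can fork. So every leaf ends a path without forks that is born from $\star$ at some position, and distinct leaves have distinct birth positions.

There are at most $2^{n^2}$ relations on $S$. Hence two leaves labelled $q$ are born at positions $i<i'$ with $\rho(a_i\cdots a_\ell)=\rho(a_{i'}\cdots a_\ell)$. Write $w=v_0uv$ with $u=a_i\cdots a_{i'-1}$. Then $\rho(uv)=\rho(v)$, and so $\rho(uuv)=\rho(uv)$.

Consider the word $v_0uuv$, throughout which $\star$ can survive. Tokens born in $v_0$ can reach the same final states as before. The births in $uv$ are replayed in the final $uv$. In addition, we replay in the first $u$ the token born at position $i$. It ends that factor in a state $r$ with $(r,q)\in\rho(v)=\rho(uv)$, and thus provides one more leaf labelled $q$. ∎

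**Theorem 5.2.** *The threshold of a Wait-Only protocol with $n$ states is at most $2^{2^{O(n^4)}}$, and its clover can be listed in exponential space. For a Wait-Only broadcast protocol, the threshold is at most $2^{n^2}$ and polynomial working space suffices.*

*Proof.* Suppose that an element $\Gamma$ of the clover has $B\le\Gamma(q)<\omega$. Then $q$ is a waiting state. Let $\Gamma'$ be $\Gamma$ with $\omega$ on $q$. Replacing $\omega$ by $B$ in $\Gamma'$ gives a configuration below $\Gamma$. By Corollary 4.7 and Proposition 3.3, $\Gamma'$ is coverable, which contradicts maximality.

For a broadcast protocol, if $2^{n^2}<\Gamma(q)<\omega$, then Lemma 5.1 shows that $\Gamma+q$ is coverable, which is again a contradiction.

Let $b$ be the relevant bound. Enumerate all $\Gamma\in\{0,\dots,b,\omega\}^Q$. Output those that are coverable while $\Gamma+q$ is not coverable for any $q$ with $\Gamma(q)<\omega$. By Theorem 4.8, this takes space polynomial in the size of $P$ and in $\log b$. ∎

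One can now compare two protocols, for instance before and after replacing a `notifyAll` by a `notify`.

**Corollary 5.3.** *Let $P_1,P_2$ be Wait-Only protocols and $O$ a set of common states. One can decide in exponential space whether every configuration over $O$ that is coverable in $P_1$ is coverable in $P_2$.*

*Proof.* List the clover of $P_1$, restrict each element to $O$, and test it in $P_2$ using Theorem 4.8. ∎

### 5.2. Lower bound

**Theorem 5.4.** *For every $k\ge1$ there is a Wait-Only protocol with $2k+5$ states whose threshold is at least $2^{2^k-1}-1$ and whose clover has at least $2^{2^k-2}$ elements.*

*Proof.* The action states are $q_{in}$ and $\bot$. The waiting states are $g,x,y$, and $c_i,d_i$ for $1\le i\le k$. The sending transitions are
$$(q_{in},!!b_i,c_i),\qquad(q_{in},!!b,g),\qquad(q_{in},!!a_i,x),\qquad(q_{in},!m,x).$$
The receptions are the following, for all $i$.

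- From $c_i$, the message $a_i$ leads to $d_i$.
- From $d_i$, the message $a_i$ leads to $\bot$, and each $a_j$ with $j>i$ leads to $c_i$.
- From $g$, each of $b$, $b_i$ and $m$ leads to $\bot$.
- From $x$, the message $a_i$ leads to $y$, and $b$ leads to $\bot$.
- From $y$, the message $m$ leads to $x$, and $b$ leads to $\bot$.

The states $c_i,d_i$ limit the number of broadcasts, while $x$ and $y$ double a population at each broadcast. The state $g$ prevents $m$ from being sent without a receiver. Let $F=g+d_1+\dots+d_k$ and $L=2^{2^k-1}-1$. The *weight* of a configuration $C$ is $C(x)+2C(y)$.

*Every reachable $C\ge F$ has weight at most $L$.* The process on $g$ in $C$ is the sender of the last $b$, and no $b_i$ has been sent since. Consider the part of the execution after this $b$. It starts with weight $0$.

Each rendez-vous on $m$ in this part has a receiver, because the process on $g$ is able to receive it. That process is alone on $g$ and stays there, so the receiver is on $y$. The weight is then unchanged. A broadcast of $a_i$ turns a weight $h$ into at most $2h+1$.

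For each $i$, some process stays in $\{c_i,d_i\}$ during this whole part. Hence any two occurrences of $a_i$ are separated by some $a_j$ with $j>i$. A word with this property has length at most $2^k-1$: the letter $a_k$ occurs at most once, and induction applies on each side of it. The final weight is therefore at most $2^{2^k-1}-1=L$.

*Many configurations of weight $L$ are coverable.* Broadcast $b_1,\dots,b_k,b$, and then the word $Z_k$ of Example 2.3. Before each letter of $Z_k$, empty $y$ by rendez-vous on $m$. This covers $F+x+\frac{L-1}{2}\cdot y$. Further rendez-vous cover
$$F+(1+2j)\cdot x+\Big(\frac{L-1}{2}-j\Big)\cdot y\qquad\text{for }0\le j\le\frac{L-1}{2}.$$
The pointwise maximum of two of these configurations has weight above $L$. So no element of the clover lies above two of them, and the clover has at least $(L+1)/2=2^{2^k-2}$ elements. An element above $F+L\cdot x$ has entry exactly $L$ on $x$. ∎

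Listing the clover thus requires doubly exponential time in the worst case, and the algorithm of Theorem 5.2 runs in doubly exponential time.

## 6. Bounded for Wait-Only protocols is P-complete

In Theorem 5.4, the large bound on $x$ applies only when other states must be occupied too. A state considered alone has a much smaller bound, or none.

### 6.1. Upper bound

Fix a waiting state $q$. A *pump* is a pair $(s,r)\in S^2$ such that, for some words $v,u,v'$,
$$\star\Rightarrow_v s,\qquad s\Rightarrow_u s+r,\qquad r\Rightarrow_u r,\qquad r\Rightarrow_{v'}q .$$

**Lemma 6.1.** *If there is a pump, then $q$ is unbounded. Otherwise $q$ never holds more than $(n2^n)^n$ processes.*

*Proof.* A pump gives $\star\Rightarrow_{vu^jv'}j\cdot q$ for every $j$.

Assume that there is no pump, and fix a derivation of $K\cdot q$ from $\star$ over $a_1\cdots a_\ell$, with $K\ge1$. Every label in it can be derived from $\star$ and can derive $q$. Let $h=n2^{n}-1$.

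*Step 1: every branch has at most $h$ forks.* Let $X_i=\{p\mid(p,q)\in\rho(a_{i+1}\cdots a_\ell)\}$. These sets are non-empty. If a branch has more than $h$ forks, then two of them, on levels $i<i'$, have the same label $s$ and satisfy $X_i=X_{i'}=X$.

Put $u=a_{i+1}\cdots a_{i'}$. Then $s\Rightarrow_u s+r_0$ for some $r_0\in X$, and every state of $X$ has a $\rho(u)$-successor in $X$. Following successors from $r_0$, we find $r\in X$, $b\ge0$ and $c\ge1$ with $r_0\Rightarrow_{u^b}r$ and $r\Rightarrow_{u^c}r$.

Let $d>b$ be a multiple of $c$. Over $u^d$, let $s$ return to itself in every copy of $u$, and produce $r_0$ in copy number $d-b$. This gives $s\Rightarrow_{u^d}s+r$, and we also have $r\Rightarrow_{u^d}r$. So $(s,r)$ is a pump, a contradiction.

*Step 2: few descendants stay in one component.* Consider the strongly connected components of the graph on $S$ whose edges are the pairs in $\rho(a)$, for all tables $a$. Take a node with label $p$ in a component $Y$.

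This node cannot have two descendants on one level with the same label $p'\in Y$. Otherwise both could be led back to $p$ by the same word, which gives $p\Rightarrow_u p+p$ for some $u$, and $(p,p)$ would be a pump.

Define the *width* of the node as the largest number of nodes of its subtree that lie on one level and have a label in $Y$. We have shown that the width is between $1$ and $|Y|$. Let $\mathrm{out}(Y)$ be the number of states outside $Y$ that are reachable from $Y$. The *rank* of the node is its width plus $\mathrm{out}(Y)$, so ranks are between $1$ and $n$.

*Step 3: the subtree of a node of rank $j$ has at most $(h+1)^j$ leaves.* We use induction on $j$. Let $Y$ be the component of the node's label. Choose a path from the node to a leaf that passes through a deepest node of the subtree labelled in $Y$. This path is labelled in $Y$ down to that deepest node. By Step 1, at most $h$ subtrees hang off it. Each of their roots has rank less than $j$:

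- If the root is labelled in $Y$, its width is smaller. Indeed, on every level where its subtree has a label in $Y$, the chosen path has one too.
- If the root is labelled in another component $Y'$, its rank is at most $|Y'|+\mathrm{out}(Y')\le\mathrm{out}(Y)<j$.

The number of leaves is thus at most $1+h(h+1)^{j-1}\le(h+1)^j$.

Applied to the root of the derivation, Step 3 gives $K\le(n2^n)^n$. ∎

To decide whether there is a pump, try all pairs $(s,r)$. The conditions on $v$ and $v'$ are reachability questions in the graph of Step 2.

For $u$, use the graph whose vertices are the pairs $(D,p)$ with $D\in\mathbb N^S$, $|D|\le2$ and $p\in S$. It has an edge from $(D,p)$ to $(D',p')$ if one table $a$ satisfies both $D\Rightarrow_aD'$ and $p\Rightarrow_ap'$. A derivation of $s+r$ has at most two nodes per level. So $u$ exists exactly when $(s+r,r)$ is reachable from $(s,r)$. All of this takes polynomial time.

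Finally, an action state is unbounded exactly when it belongs to $A$, which can be tested in polynomial time.

### 6.2. Lower bounds

**Theorem 6.2.** *Bounded is P-complete for Wait-Only protocols, and for Wait-Only broadcast protocols.*

*Proof.* Membership was just shown. State coverability is P-hard for Wait-Only broadcast protocols [9]. Given an instance with target $q$, delete the transitions leaving $q$. This does not change whether $q$ is coverable, and it makes $q$ an action state. Now $q$ is bounded if and only if it is not coverable. ∎

By Example 2.3, the bound of Lemma 6.1 has to be exponential. Finding the exact value is harder than deciding that it is finite, unless P equals PSpace.

**Theorem 6.3.** *The largest number of processes that a bounded state can hold is computable in polynomial space. Deciding whether it is at least a given number is PSpace-hard, even for Wait-Only broadcast protocols.*

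*Proof.* The upper bound follows by binary search from Lemma 6.1 and Theorem 4.8.

For hardness we adapt the reduction in [9] from non-emptiness of the intersection of complete deterministic automata $\mathcal A_1,\dots,\mathcal A_k$, which is PSpace-complete [13]. The protocol has action states $q_{in},\bot$. Its waiting states are a state $f$ and the states of the automata.

From $q_{in}$, a process can broadcast $b_i$ and enter the initial state of $\mathcal A_i$. It can also broadcast an input letter or the message $\mathit{end}$, and go to $\bot$. A process in $\mathcal A_j$ reacts as follows.

- On an input letter, it follows the automaton.
- On $b_j$, it goes to $\bot$.
- On $b_i$ with $i\ne j$, it returns to the initial state of $\mathcal A_j$.
- On $\mathit{end}$, it goes to $f$ if its state is accepting, and to $\bot$ otherwise.

A process on $f$ goes to $\bot$ on every $b_i$.

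Each automaton holds at most one process, and all these processes have read the same word since the last message $b_i$. A broadcast of $\mathit{end}$ empties the automata, and refilling them empties $f$. So $f$ holds at most $k$ processes, and it can hold $k$ exactly when the automata accept a common word. ∎

## 7. The cut-off for Wait-Only protocols is quadratic

**Theorem 7.1.** *In a Wait-Only protocol, every coverable configuration of size $K\ge1$ can be covered with at most $n2^{n^2+n}K^2$ processes. In one fixed Wait-Only protocol, there is for every $K$ a coverable configuration of size $K$ that requires $K(K+1)/2$ processes.*

*Proof.* A derivation from $\star$ of the waiting part of the configuration has at most $K-1$ forks. Removing their positions splits the word into at most $K$ factors. Over each factor the derivation consists of disjoint paths, so the factor may be replaced by any word with the same relation $\rho$.

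By (F3), a shortest such word has length less than $2^{n^2}$. We obtain a word $w$ with $|w|+1\le K2^{n^2}$, and Proposition 3.3 gives the bound.

For the second claim, take the transitions
$$(q_{in},!!a,x),\quad(q_{in},!b,\bot),\quad(x,?a,\bot),\quad(x,?b,y),\quad(y,?a,x).$$
Moving all processes from $x$ to $y$ before each broadcast shows that $K\cdot x$ is coverable.

In any execution, consider the number of processes on $x$ just after each broadcast. It starts at $1$ and grows by at most one from one broadcast to the next. It can equal $i$ only if $b$ was sent at least $i-1$ times since the previous broadcast. To cover $K\cdot x$, it must take every value from $1$ to $K$. Each process sends at most once, so at least $1+2+\dots+K$ processes are needed. ∎

Together with Lemma 6.1, this gives a gap. In a network of $N$ processes, the largest possible population of a state is either at most $(n2^n)^n$ for all $N$, or $\Omega(\sqrt N)$.

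## 8. Bounded is undecidable with one mixed state

A *reset machine* is a finite automaton with counters, initially zero. Each transition increments a counter, decrements it if it is positive, or resets it to zero. Finiteness of the reachability set is undecidable for reset Petri nets [3]. A reset machine simulates such a net one arc at a time. So it is undecidable whether a given counter of a reset machine is bounded.

**Theorem 8.1.** *Bounded is undecidable for protocols with a single mixed state. For these protocols, $\omega$-ConfCover is undecidable, the clover is not computable, and the threshold has no computable bound.*

*Proof.* Given a reset machine with initial state $\ell_0$, start the protocol with $(q_{in},!!\mathit{elect},\ell_0)$ and $(q_{in},?\mathit{elect},\mathit{idle})$. The state $q_{in}$ will be the only mixed state. After the first step, one process, the leader, is on $\ell_0$, and all others are on $\mathit{idle}$. The leader follows the machine, and each counter $x$ is represented by a waiting state $x$.

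- To increment $x$, the leader sends $!\mathit{inc}_x$. We add $(\mathit{idle},?\mathit{inc}_x,x)$.
- To reset $x$, it sends $!!\mathit{reset}_x$. We add $(x,?\mathit{reset}_x,\bot)$.
- To decrement $x$, it sends $!\mathit{dec}_x$ and enters a waiting state specific to this transition, which it leaves on receiving $\mathit{ack}$. We add $(x,?\mathit{dec}_x,d)$ and $(d,!\mathit{ack},\bot)$.

With enough processes, every finite run of the machine is simulated exactly. Conversely, the leader completes a decrement only if a process has left $x$, and the only possible error is a lost increment. So the leader always follows a run of the machine in which each counter is at least the population of its state. Hence the state $x$ is bounded if and only if the counter $x$ is.

A solution to $\omega$-ConfCover, or the clover, would decide Bounded. So would a computable bound on the threshold, since coverability of a configuration is decidable for all protocols [2, 9]. ∎

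## 9. Conclusion

The coverability set of a Wait-Only protocol is computable, and a single mixed state destroys this property. Its threshold is at most $1$ with non-blocking rendez-vous alone [9], exponential with broadcast alone, and doubly exponential with both. Boundedness of a single state can nevertheless be decided in polynomial time.

Our bounds determine the number of exponentials, but not the polynomials in the exponents. We also leave open the exact complexity of the comparison problem of Corollary 5.3.
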